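\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\LL}{\Lambda}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathfrak{O}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\aug}{\mathcal{A}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\XX}{\mathfrak{X}_\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Reg}{Reg}

\numberwithin{equation}{section}
\newtheorem*{thma}{Theorem A}
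\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Rubin--Stark elements as cocycles]{Rubin--Stark elements as cocycles and the main conjecture for CM fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"uy\"ukboduk proved, assuming the Rubin--Stark conjecture, that the characteristic ideal of the $\Sigma$-ramified Iwasawa module of a CM field is the index of the Rubin--Stark element in the top exterior power of the semi-local units. We give a short proof which quotes no theorem on Euler, Kolyvagin or Stark systems. Units are regarded as cocycles, Kolyvagin's classes are read off as coefficients over dual numbers, and one induction over the several-variable Iwasawa algebra bounds the class group. The hypothesis $\chi\neq\omega$ is not needed, and the $\Sigma$-Leopoldt conjecture serves only to show that the two ideals are nonzero.
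\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new proof of the main theorem of \cite{Buy14}, which extends to CM fields Rubin's main conjecture for imaginary quadratic fields \cite{Rub91}, with Rubin--Stark elements in the role of elliptic units. The original proof builds Kolyvagin systems for a modified Selmer structure, applies the theory of Mazur and Rubin \cite{MR04}, reaches several variables by Ochiai's specialization method, and descends by Nekov\'a\v{r}'s formalism.

Other routes to divisibilities of this kind have appeared since. One is the theory of higher rank Kolyvagin and Stark systems of Burns, Sakamoto and Sano \cite{BSS18,BSS19}, refined by Bullach and Burns \cite{BB25}. Another, taken by Sakamoto and Kurihara \cite[Proposition 4.14]{SK26}, reduces to rank one and then quotes Rubin's bound, which rests on Chapters 4--7 of \cite{Rub00}. Xu \cite{Xu26}, following Fan and Wan, uses auxiliary cyclic extensions at the prime $(\varpi)$ of the cyclotomic Iwasawa algebra, and Rubin's bound at the other primes. Here we prove the bound from scratch. The argument has four steps.

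\begin{enumerate}
\item[1.] A unit that is $1$ modulo a fixed prime $\qq$ determines an actual cocycle, normalized to vanish at the Frobenius of $\qq$. Evaluation at fixed Galois elements gives norm-compatible homomorphisms, so the reduction to rank one needs no construction (\S\ref{ss:eval}).
\item[2.] We push these cocycles into a ring of dual numbers. The top coefficient is Kolyvagin's class, and its local behaviour is the cocycle identity applied to the tame relation (\S\ref{ss:koly}).
\item[3.] We apply the reciprocity law with coefficients in the \emph{ideal generated by the values} of these cocycles. An induction on length then bounds the class group at each height-one prime, in any number of variables (\S\ref{ss:bound}).
\item[4.] The resulting quotient is a power series. Cramer's rule computes its constant term, and the class number formula shows that it is a unit (\S\ref{ss:iw}).
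\end{enumerate}
Besides the Rubin--Stark conjecture, which is a hypothesis of the theorem, we use only class field theory, Chebotarev's theorem, the class number formula and basic Galois cohomology.

Several of the ideas are inherited. The induction is a form of Kolyvagin's \cite{Kol90}, as developed in \cite{Rub91,Rub00}. Kolyvagin's classes occur as leading coefficients in \cite{Dar95,MR11}. Deriving their local relation from a $\ZZ_p$-tower goes back to \cite{Kat99,PR98,Rub00}, and rank reduction to \cite[\S6]{Rub96} and \cite{PR98}. The $\qq$-modified complex and its vector of minors are used as in \cite{BKS16}, and the class number formula as in \cite{Rub92,Buy14}. Varying the auxiliary primes with the level, in order to work over the Iwasawa algebra itself, is also the idea behind the ultrafilter method of \cite{Swe20,LZ25}. Our contribution is the form given to Steps 1--3.

We now state the theorem. Let $F$ be a CM field of degree $2g$ and $p$ an odd prime. Let $\Sigma_p$ be a $p$-ordinary CM type, that is, a set of primes such that the primes of $F$ above $p$ form the disjoint union of $\Sigma_p$ and its complex conjugate. Let $F_\infty$ be the compositum of the $\ZZ_p$-extensions of $F$, and put $\Gamma=\Gal(F_\infty/F)$ and $\LL=\OO[[\Gamma]]$, where $\OO$ is the ring of integers of a finite extension of $\QQ_p$. Let $\chi:G_F\to\OO^\times$ have finite order prime to $p$ and cut out the field $L$. Write $\XX$ for the $\chi$-part of the Galois group of the maximal abelian pro-$p$ extension of $L_\infty=LF_\infty$ unramified outside $\Sigma_p$. Write $U$ for the $\chi$-part of the limit, along $L_\infty/L$, of the semi-local units above $\Sigma_p$, and $\loc(\eps_\infty)$ for the localization of the limit of the Rubin--Stark elements (\S\ref{ss:limit}).

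\begin{define}
For a finitely generated torsion $\LL$-module $N$, put $\cha(N)=\prod_\PP\PP^{\len N_\PP}$, where $\PP$ runs over the primes of height one. If $N$ is not torsion, put $\cha(N)=0$.
\end{define}

\begin{thma}
Assume that:
\begin{enumerate}
\item $\chi(\wp)\ne1$ for every prime $\wp$ of $F$ above $p$;
\item the Rubin--Stark conjecture holds for the fields in the collection $\mathfrak{E}_0$ of \S\ref{ss:not}.
\end{enumerate}
Then
$$\cha(\XX)=\cha\bigl(\wedge^gU/\LL\cdot\loc(\eps_\infty)\bigr).$$
If the $\Sigma$-Leopoldt conjecture holds for $L$, this ideal is nonzero.
\end{thma}

This contains \cite[Theorem A]{Buy14}, where it is also assumed that $\chi$ is not the Teichm\"uller character $\omega$, that $p$ is unramified in $F$, and that the $\Sigma$-Leopoldt conjecture holds. Remark~\ref{rem:compare} explains the right-hand side and matches it with that of \cite{Buy14}.

\subsection{Notation and hypotheses}\label{ss:not}
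Fix a finite set $S$ of places of $F$ containing the archimedean places, the primes above $p$ and the primes ramified in $L$, such that
\begin{equation}\label{HS}
\chi\text{ is nontrivial on the decomposition group of every finite }v\in S.
\end{equation}
By hypothesis (1), the smallest such set qualifies. For any further primes in $S$, \eqref{HS} is the standing hypothesis H.S of \cite{Buy14}. (It is printed there for archimedean places, but these all split in $L$, so the finite ones are meant.) For a set of places $S'$, let $G_{S'}$ be the Galois group of the maximal extension of $F$ unramified outside $S'$. Functions on $G_{S'}$ are also viewed as functions on $G_F$. Cocycles are continuous and Frobenius elements are arithmetic.

The letter $M$ denotes a finite extension of $L$ inside $L_\infty$. For a finite set $Q$ of primes outside $S$, let $F(Q)$ be the compositum, over $\ell\in Q$, of the maximal $p$-subextensions of the ray class fields modulo $\ell$. The collection $\mathfrak{E}_0$ consists of the fields $MF(Q)$.

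Put $\Delta=\Gal(L/F)$, so that $\Gal(L_\infty/F)=\Delta\times\Gamma$. The $\chi$-part of a module is taken after $p$-adic completion and extension of scalars to $\OO$. Set
$$E_M=(\oo_M^\times)^\chi,\qquad X_M=\Cl(M)^\chi,\qquad U_M=\Bigl(\prod_{w\mid\wp\in\Sigma_p}\oo_{M_w}^\times\Bigr)^\chi,$$
and let $E,X,U$ be the limits under the norm maps. Class field theory gives an exact sequence
\begin{equation}\label{cft}
E\stackrel{\loc}{\lra}U\lra\XX\lra X\lra0.
\end{equation}
The part of the $\Sigma$-Leopoldt conjecture of \cite{HT94} that we use says that $E_L\to U_L$ is injective.

Let $\mm$, $\aug$ and $\Phi$ be the maximal ideal, the augmentation ideal and the fraction field of $\LL$. Put $\LL_M=\OO[\Gal(M/L)]$, a quotient of $\LL$; thus $\LL_L=\OO$. A subscript $M$ on an element or a matrix denotes its image at level $M$. With $\cyc$ the cyclotomic character, define $\Psi,\rho:G_F\to\LL^\times$ by
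$$\Psi(\sigma)=\chi(\sigma)\cdot\sigma|_{F_\infty},\qquad \rho=\cyc\Psi^{-1}.$$
Note that $\Psi(\sigma)-1$ is a unit whenever $\chi(\sigma)\neq1$. We write $N(\rho)$ for a $\LL$-module $N$ on which $G_F$ acts by $\rho$.

\section{Units, class groups and Galois cohomology}

Kummer theory and Shapiro's lemma give identifications, compatible with the norm maps,
$$H^1(G_S,\LL_M(\rho))=E_M,\qquad H^2(G_S,\LL_M(\rho))=X_M,\qquad \bigoplus_{\wp\in\Sigma_p}H^1(F_\wp,\LL_M(\rho))=U_M,$$
and $H^2(F_\wp,\LL_M(\rho))=0$ for $\wp\mid p$. Indeed, the other terms that could occur (valuations, classes of primes above $S$, Brauer groups) are subquotients of the permutation module on the primes of $M$ above $S$, whose $\chi$-part vanishes by \eqref{HS}. The same identifications hold in the limit.

We also use the following standard fact \cite[Proposition 1.6.5]{FK06}. If $G$ is $G_S$, $G_{F_\wp}$ or $\widehat\ZZ$, then $R\Gamma(G,\LL(\rho))$ is a perfect complex, and its derived tensor product with a quotient ring $\LL/I$ is $R\Gamma(G,(\LL/I)(\rho))$.

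\subsection{Semi-local units}

\begin{lemma}\label{lem:rho}
For $\wp\in\Sigma_p$ and $\PP$ of height one, $\rho\bmod\PP$ is nontrivial on $G_{F_\wp}$.
\end{lemma}

\begin{proof}
We first show that the decomposition group $\Gamma_\wp\subset\Gamma$ has rank at least $2$. By class field theory, $\Gamma\otimes\QQ_p=(\prod_{v\mid p}F_v)/W$, where $W$ is spanned by logarithms of global units and is therefore fixed pointwise by complex conjugation. The space $\Gamma_\wp\otimes\QQ_p$ is spanned by $F_\wp$ and $y=(\log_v\pi)_{v\neq\wp}$, where $\pi$ generates a positive power of $\wp$. Since $\wp\ne\bar\wp$, we have $F_\wp\cap W=0$. If some $v\mid p$ differs from $\wp$ and $\bar\wp$, then $\log_v(\pi/\bar\pi)\neq0$ shows that $y\notin F_\wp+W$. Otherwise $[F_\wp:\QQ_p]=g$, which suffices unless $g=1$. In that case $W=0$ and $y\notin F_\wp$.

So $\Gamma$ has a basis $\gamma_1,\dots,\gamma_r$ such that $\Gamma_\wp$ contains positive powers of $\gamma_1$ and $\gamma_2$. If $\rho\equiv1$ on $G_{F_\wp}$, these powers are congruent modulo $\PP$ to elements of $\OO$. Then $\LL/\PP$ is finite over a power series ring over $\OO$ in $r-2$ variables, which contradicts $\dim\LL/\PP=r$.
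\end{proof}

\begin{cor}\label{cor:U}
The module $U$ is torsion-free of rank $g$, and $U_\aug/\aug U_\aug=U_L[1/p]$.
\end{cor}

\begin{proof}
For $\PP=(f)$, the $f$-torsion of $U$ is a quotient of $\bigoplus_\wp H^0(F_\wp,(\LL/\PP)(\rho))$, which is zero. The fibre at $\aug$ of the perfect complex $\bigoplus_\wp R\Gamma(F_\wp,\LL(\rho))$ has cohomology only in degree one, namely $U_L[1/p]$, of dimension $\sum_{\wp\in\Sigma_p}[F_\wp:\QQ_p]=g$. Hence $U_\aug$ is free with this fibre.
\end{proof}

\subsection{Normalized cocycles}

\begin{define}
A \emph{smoothing prime} is a prime $\qq\notin S$ whose residue characteristic is odd and unramified in $F$, together with a Frobenius element $\varphi_\qq\in G_F$. We put $t=t_\qq=1-\rho(\varphi_\qq)$. A cocycle is \emph{normalized} if it vanishes at $\varphi_\qq$.
\end{define}

Since $\mathrm{N}\qq$ is not a root of unity, $t$ is not a zero divisor in $\LL$ or in any $\LL_M$. By Lemma~\ref{lem:rho} and Chebotarev's theorem,
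\begin{equation}\label{avoid}
\text{for each $\PP$ of height one there is a smoothing prime with }t_\qq\notin\PP.
\end{equation}

\begin{prop}\label{prop:matrix}
For each smoothing prime there is a matrix $A:\LL^{a+g}\to\LL^a$ with an exact sequence
\begin{equation}\label{five}
0\lra\ker A\lra E\lra\LL/t\lra\coker A\lra X\lra0,
\end{equation}
and with compatible exact sequences for $A_M,E_M,\LL_M,X_M$. The module $\ker A$ consists of the normalized cocycles $G_S\to\LL(\rho)$, and likewise at level $M$. Some $a\times a$ minor of $A$ lies outside $\aug$. In particular, $X$ is torsion and $E$ has rank $g$.
\end{prop}

\begin{proof}
Map $\widehat\ZZ$ to $G_S$ by $1\mapsto\varphi_\qq$, and let $C$ be the mapping fibre of $R\Gamma(G_S,\LL(\rho))\to R\Gamma(\widehat\ZZ,\LL(\rho))$. Modulo $\mm$, it has cohomology only in degrees $1$ and $2$, because restriction is injective on $H^0$ and the two groups have $p$-cohomological dimension at most $2$ and $1$. So $C$ is represented by a map $A$ of finite free modules in these degrees, and \eqref{five} is the long exact sequence.

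The map $E\to\LL/t$ is evaluation at $\varphi_\qq$, and the coboundary of $b$ takes the value $-tb$ there. So each class in the kernel has exactly one normalized representative.

Finally, $X_L$ is finite, and $E_L$ has rank $g$ by Dirichlet's theorem, since $\chi\neq1$. Thus $A_L$ has finite cokernel and a kernel of rank $g$. This gives the size of $A$ and the minor.
\end{proof}

\subsection{Comparing indices}
Let $N$ be a finitely generated module of rank $g$ over a discrete valuation ring, and let $x$ lie in the $g$-th exterior power of its generic fibre. Define $\ind(x;N)$ as the valuation of the coordinate of $x$ in a basis of $\wedge^g(N/N_{\rm tors})$, plus the length of $N_{\rm tors}$. For a submodule $N'$ of rank $g$,
\begin{equation}\label{index}
\ind(x;N)=\ind(x;N')+\len(N/N').
\end{equation}

Let $\delta\in\wedge^g\LL^{a+g}$ be the contraction of the standard generator of $\wedge^{a+g}\LL^{a+g}$ by the $a$ rows of $A$. Its coordinates are the signed maximal minors of $A$. We write $v_\PP$ and $v_\OO$ for the normalized valuations of $\LL_\PP$ and $\OO$.

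\begin{lemma}\label{lem:cramer}
For every $\PP$ of height one, $\ind(\delta;E_\PP)=v_\PP(t)+\len X_\PP$. Likewise $\ind(\delta_L;E_L)=v_\OO(t_L)+\len X_L$.
\end{lemma}

\begin{proof}
Over $\LL_\PP$ or $\OO$, the Smith normal form of $A$ shows that $\ind(\delta;\ker A)=\len\coker A$. Now apply \eqref{index} and \eqref{five}.
\end{proof}

\section{Rubin--Stark elements and an Euler system of cocycles}

Let $\KK=MF(Q)$ and $G=\Gal(\KK/F)$. Fix places $w_1,\dots,w_g$ of $\overline F$ above the archimedean places of $F$, and put
$$\Reg(u_1\wedge\dots\wedge u_g)=\det\Bigl(-\sum_{\sigma\in G}\log|\sigma u_i|_{w_j}\,\sigma^{-1}\Bigr),\qquad
\theta=\sum_{\xi}\lim_{s\to0}s^{-g}L_{S\cup Q}(\xi^{-1},s)\,e_\xi.$$
Here $\xi$ runs over the characters of $G$, with idempotents $e_\xi$. The \emph{Rubin--Stark element} $\eps_{\KK,S\cup Q}$ is the unique element of $\RR\otimes\wedge^g_{\ZZ[G]}\oo_{\KK,S\cup Q}^\times$ that has regulator $\theta$ and is killed by each $e_\xi$ that kills $\theta$. Comparing regulators gives the \emph{norm relations} \cite[Proposition 6.1]{Rub96}: under the $g$-th exterior power of the norm these elements are compatible as $M$ varies, and for $\ell\in Q$ and $Q'=Q\smallsetminus\{\ell\}$,
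\begin{equation}\label{norm}
\eps_{MF(Q),S\cup Q}\longmapsto(1-\mathrm{Frob}_\ell^{-1})\,\eps_{MF(Q'),S\cup Q'}.
\end{equation}

Let $\qq\notin Q$ be a smoothing prime, and let $V_\KK$ be the group of $(S\cup Q)$-units of $\KK$ congruent to $1$ modulo $\qq$. It is torsion-free, because the primes above $\qq$ are odd and absolutely unramified. The Rubin--Stark conjecture \cite[Conjecture B$'$]{Rub96} for these data asserts that $\eps_{\KK,S\cup Q}$ lies in $\QQ\otimes\wedge^gV_\KK$ and that
\begin{equation}\label{RS}
(f_1\wedge\dots\wedge f_g)\bigl((1-\mathrm{N}\qq\cdot\varphi_\qq^{-1})\,\eps_{\KK,S\cup Q}\bigr)\in\ZZ[G]\quad\text{for all }f_i\in\mathrm{Hom}_G(V_\KK,\ZZ[G]).
\end{equation}
We assume this from now on. By linearity, \eqref{RS} holds with $\OO[G]$ and $\OO\otimes V_\KK$ in place of $\ZZ[G]$ and $V_\KK$.

Under Kummer theory, reduction of units modulo $\qq$ is restriction of classes to $\varphi_\qq$. So, exactly as in Proposition~\ref{prop:matrix}, $\OO\otimes V_\KK$ is the module of normalized cocycles $G_{S\cup Q}\to\OO[G]$, where $\sigma$ acts by $\cyc(\sigma)\sigma^{-1}$. Norm maps correspond to projections of group rings. In particular $V_M^\chi=\ker A_M$.

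\subsection{Passing to the limit}\label{ss:limit}
Let $\eps_M\in\wedge^g_{\LL_M}E_M[1/p]$ be the $\chi$-component of $\eps_{M,S}$.

\begin{prop}\label{prop:limit}
\textup{(i)} There is a unique $\eps_\infty\in\wedge^g(E\otimes\Phi)$ of the form $\mathbf{e}/d$, with $\mathbf{e}\in\wedge^gE$ and $0\neq d\in\LL$ such that $\mathbf{e}_M=d\,\eps_M$ for all $M$.

\textup{(ii)} For each smoothing prime, $t\eps_\infty=z\delta$ with $z\in\LL_\aug$. The image $z_L\in\OO[1/p]$ of $z$ satisfies $t_L\eps_L=z_L\delta_L$.
\end{prop}

\begin{proof}
Since $\LL_M[1/p]$ is a product of fields, $\wedge^gE_M[1/p]$ embeds in $\wedge^g\LL_M[1/p]^{a+g}$. Applying \eqref{RS} to the coordinate functions on $\ker A_M$ shows that $t\eps_M\in\wedge^g\LL_M^{a+g}$. These elements are compatible, so they have a limit $y\in\wedge^g\LL^{a+g}$. Contraction with any row of $A$ kills $y$, as it does so at each level. Hence $y$ lies on the line $\wedge^g(\ker A\otimes\Phi)$, say $y=z\delta$. Some coordinate of $\delta$ lies outside $\aug$, so $z\in\LL_\aug$ and $y_L=z_L\delta_L$.

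Put $\eps_\infty=y/t$. For some $d'\neq0$, the element $d'y$ is the image of an $\mathbf{e}\in\wedge^g\ker A$, and then $\mathbf{e}$ and $d=d't$ are as required. For uniqueness, suppose that an element of $\wedge^gE$ vanishes in every $\wedge^gE_M[1/p]$. Its product with $t^g$ comes from $\wedge^g\ker A$ and has all coordinates zero, so it vanishes in $\wedge^g(E\otimes\Phi)$.
\end{proof}

By (i), $\eps_\infty$ does not depend on $\qq$. We define $\loc(\eps_\infty)$ as its image in $\wedge^g(U\otimes\Phi)$.

\begin{rem}\label{rem:compare}
In \cite{Buy14} the smoothing factor is suppressed; this is harmless, since $t$ can be chosen to be a unit when $\chi\ne\omega$. The $U_M$ are treated there as free $\LL_M$-modules, and the local element is $(\loc\eps_M)_M\in\varprojlim\wedge^gU_M=\wedge^gU$. Its product with $d$ is $\loc(\mathbf{e})$, so it equals our $\loc(\eps_\infty)$.

Freeness fails if $\chi$ and $\omega$ agree on $G_{F_\wp}$ for some $\wp\in\Sigma_p$, and we do not use it. In all cases we prove that $\loc(\eps_\infty)\in\wedge^gU_\PP$ for every $\PP$ of height one. The right-hand side of Theorem~A is formed from the lengths of the modules $\wedge^gU_\PP/\LL_\PP\loc(\eps_\infty)$, and is zero if $\loc(\eps_\infty)=0$.
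\end{rem}

\subsection{Evaluation homomorphisms}\label{ss:eval}
Fix a smoothing prime $\qq$ and elements $\sigma_2,\dots,\sigma_g\in G_F$. For $\sigma\in G_F$, let $\ev_\sigma:\OO\otimes V_\KK\to\OO[G]$ be evaluation of normalized cocycles at $\sigma$. Consider the function
$$\sigma\longmapsto(\ev_\sigma\wedge\ev_{\sigma_2}\wedge\dots\wedge\ev_{\sigma_g})\bigl((1-\mathrm{N}\qq\cdot\varphi_\qq^{-1})\,\eps_{\KK,S\cup Q}\bigr).$$
It takes values in $\OO[G]$ by \eqref{RS}. Expanding the determinant shows that it is an $\OO[G][1/p]$-linear combination of normalized cocycles, so it is itself a normalized cocycle. Evaluation commutes with projection of group rings. In the limit over $M$ we therefore obtain normalized cocycles
$$\tilde c_Q:G_{S\cup Q}\lra\OO[[\Gal(L_\infty F(Q)/F)]],$$
and by \eqref{norm}, $\tilde c_Q$ projects to $(1-\mathrm{Frob}_\ell^{-1})\tilde c_{Q\smallsetminus\{\ell\}}$. Put $c=\Psi\circ\tilde c_\emptyset:G_S\to\LL(\rho)$. Then
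\begin{equation}\label{c}
c(\sigma)=(\ev_\sigma\wedge\ev_{\sigma_2}\wedge\dots\wedge\ev_{\sigma_g})(t\eps_\infty),
\end{equation}
as one sees by multiplying by the element $d$ in the proof of Proposition~\ref{prop:limit} and reducing to each $\LL_M$.

\subsection{From the Euler system to Kolyvagin cocycles}\label{ss:koly}

\begin{define}
An \emph{auxiliary prime of level $n\geq1$} is a prime $\ell\notin S\cup\{\qq\}$ with the following data: a Frobenius element $\varphi_\ell$ and a lift $\tau_\ell$ of a generator of tame inertia, both in one decomposition group, and a continuous homomorphism $\psi_\ell:G_F\to\ZZ/p^n$ unramified outside $\ell$. We require
$$\mathrm{N}\ell\equiv1\bmod p^n,\qquad\Psi(\varphi_\ell)\equiv1\bmod\mm^n,\qquad\psi_\ell(\tau_\ell)=1.$$
\end{define}

Let $H$ be the subgroup of $G_{L_\infty}$ that fixes all $p$-power roots of all elements of $F^\times$. It is closed and normal in $G_F$, and $\Psi$ and $\rho$ are trivial on it.

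\begin{lemma}\label{lem:cheb}
Given $n$, $\sigma\in H$ and a finite Galois extension $F'/F$, there are infinitely many auxiliary primes $\ell$ of level $n$ with $\varphi_\ell|_{F'}=\sigma|_{F'}$.
\end{lemma}

\begin{proof}
Let $B\subset F^\times$ be the group of elements that generate $p^n$-th powers of fractional ideals. It is finite modulo $p^n$-th powers. Enlarge $F'$ so that it contains $F(\mu_{p^n},B^{1/p^n})$ and trivializes $\Psi\bmod\mm^n$, and choose $\ell$ and $\varphi_\ell$ by Chebotarev's theorem. The two congruences then hold.

Let $\Cl_\ell$ be the ray class group modulo $\ell$. The kernel of
$$\ZZ/p^n\cong(\oo_F/\ell)^\times\otimes\ZZ/p^n\lra\Cl_\ell\otimes\ZZ/p^n$$
is represented by elements of $B$, and these are $p^n$-th powers at $\ell$. So the map is injective, and it has a retraction because $\ZZ/p^n$ is self-injective. By class field theory, a unit multiple of this retraction is the desired $\psi_\ell$.
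\end{proof}

\begin{prop}\label{prop:koly}
Fix $n$. To each finite set $Q$ of distinct auxiliary primes of level $n$ one can attach a normalized cocycle $\kappa_Q:G_{S\cup Q}\to(\LL/\mm^n)(\rho)$, in such a way that $\kappa_\emptyset=c\bmod\mm^n$ and
$$\kappa_Q(\tau_\ell)=\kappa_{Q\smallsetminus\{\ell\}}(\varphi_\ell)\qquad\text{for all }\ell\in Q.$$
\end{prop}

\begin{proof}
Put
$$R_Q=(\LL/p^n)[x_\ell:\ell\in Q]/(x_\ell^2:\ell\in Q),\qquad\Psi_Q=\Psi\prod_{\ell\in Q}(1+\psi_\ell\,x_\ell),\qquad x_Q=\prod_{\ell\in Q}x_\ell.$$
Then $\Psi_Q$ is a character of $\Gal(L_\infty F(Q)/F)$, and $c_Q=\Psi_Q\circ\tilde c_Q$ is a normalized $R_Q$-valued cocycle for $\rho_Q=\cyc\Psi_Q^{-1}$. Let $\ell\in Q$ and $Q'=Q\smallsetminus\{\ell\}$, and write $x,\varphi,\tau$ for $x_\ell,\varphi_\ell,\tau_\ell$. Since $\mathrm{N}\ell=1$ in $R_Q$, the norm relation reads
\begin{equation}\label{expand}
c_Q=\beta\,c_{Q'}+x\,c',\qquad\beta=1-\rho_{Q'}(\varphi),
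\end{equation}
for a unique function $c'$ with values in $R_{Q'}$.

We claim that $c_Q$ is a multiple of $x_Q$ modulo $\mm^n$. By induction this holds for $Q'$. Modulo $\mm^n$ the polynomial $\beta$ has no constant term, so it kills $x_{Q'}$. Thus \eqref{expand} shows that $c_Q\bmod\mm^n$ is divisible by each $x_\ell$, which proves the claim. Define $\kappa_Q$ by $c_Q\equiv\kappa_Q\,x_Q\bmod\mm^n$. It is a cocycle for $\rho$, because $\rho_Q\,x_Q=\rho\,x_Q$.

The wild inertia group at $\ell$ acts trivially and has order prime to $p$, so $c_Q$ vanishes on it. Hence $c_Q(\varphi\tau)=c_Q(\tau^{\mathrm{N}\ell}\varphi)$. We have $\rho_Q(\tau)=1-x$. As $p$ is odd and $p^n\mid\mathrm{N}\ell-1$, we also have $(1-x)^{\mathrm{N}\ell}=1-x$ and $\sum_{0\le j<\mathrm{N}\ell}(1-x)^j=1$. The cocycle identity therefore gives
$$x\,c_Q(\varphi)=(1-\rho_Q(\varphi))\,c_Q(\tau).$$
Substitute \eqref{expand}. Since $c_{Q'}(\tau)=0$ and $x^2=0$, we obtain $\beta\,c_{Q'}(\varphi)=\beta\,c'(\tau)$ in $R_{Q'}$.

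The ring $R_{Q'}$ has a finite filtration by ideals whose graded pieces are copies of the domain $\LL/\varpi$, where $\varpi$ is a uniformizer of $\OO$. On each piece $\beta$ acts as $1-\Psi(\varphi)^{-1}$. This is nonzero, because $\ell$ does not split completely in the cyclotomic $\ZZ_p$-extension. So we may cancel $\beta$ and get $c'(\tau)=c_{Q'}(\varphi)$. Now compare the coefficients of $x_{Q'}$ modulo $\mm^n$.
\end{proof}

\section{Applications to class groups and the main conjecture}

\subsection{A bound for the ideal class groups}\label{ss:bound}
We keep $\qq$ and $c$ as in \S\ref{ss:eval}. Class field theory gives a continuous homomorphism $\eta:G_{L_\infty}\to X$ that kills all inertia groups, whose image generates $X$, and which satisfies $\eta(\gamma\sigma\gamma^{-1})=\Psi(\gamma)\eta(\sigma)$ for $\gamma\in G_F$. Fix $\gamma_0$ with $\chi(\gamma_0)\neq1$. The formula
$$\eta(\sigma)=(\Psi(\gamma_0)-1)^{-1}\,\eta(\gamma_0\sigma\gamma_0^{-1}\sigma^{-1})$$
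extends $\eta$ to a cocycle $G_F\to X(\Psi)$, unramified outside $S$.

\begin{lemma}\label{lem:rec}
Let $Q$ be a finite set of auxiliary primes of level $n$, and let $J\subset\LL/\mm^n$ be an ideal containing all values of $\kappa_Q$. Then there are $u_\ell\in\ZZ_p^\times$ such that
$$\sum_{\ell\in Q}u_\ell\,\kappa_Q(\tau_\ell)\otimes\eta(\varphi_\ell)=0\quad\text{in }J\otimes_\LL X.$$
\end{lemma}

\begin{proof}
View $\kappa_Q$ as a cocycle with values in $J(\rho)$. Then $\kappa_Q\cup\eta$ defines a class in $H^2(F,(J\otimes_\LL X)\otimes\mu_{p^n})$, where the finite group $J\otimes_\LL X$ has trivial action. By the reciprocity law for the Brauer group, its local invariants sum to zero. They vanish at the archimedean places, which are complex, and outside $S\cup Q$, where both classes are unramified.

Let $D$ be a decomposition group at a finite $v\in S$, and put $D'=D\cap G_{L_\infty}$. By \eqref{HS}, $\Psi(\gamma)-1$ is a unit for some $\gamma\in D$. Conjugation by $\gamma$ is trivial on $D'$ modulo its inertia subgroup, so this unit kills $\eta(D')$. Thus $\eta|_D$ factors through the abelian group $D/D'$, and the same unit kills $H^1(D/D',X(\Psi))$. So the invariant at $v$ is zero.

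At $\ell\in Q$, the decomposition group acts trivially on $J(\rho)$, $X/\mm^nX$ and $\mu_{p^n}$, and $\eta$ is unramified. By the formula for the tame symbol, the invariant is a unit multiple of $\kappa_Q(\tau_\ell)\otimes\eta(\varphi_\ell)$.
\end{proof}

\begin{lemma}\label{lem:res}
We have $tX\subset\LL\,\eta(H)$ and $t\,\kappa_Q(G_F)\subset\LL\,\kappa_Q(H)$, where the right-hand sides denote $\LL$-spans.
\end{lemma}

\begin{proof}
Let $H'=G_{L_\infty(\mu_p)}$. By Kummer theory, $H'/H$ is abelian and $G_F$ acts on it through $\cyc$.

The index of $H'$ in $G_{L_\infty}$ is prime to $p$, so $X/\LL\eta(H)$ is generated by an equivariant image of $H'/H$. It is therefore killed by $\Psi(\varphi_\qq)-\cyc(\varphi_\qq)=\Psi(\varphi_\qq)\,t$.

Let $\kappa$ be $\kappa_Q$ modulo $\LL\kappa_Q(H)$. In the same way, $\kappa(H')$ is killed by $\rho(\gamma_0)-\cyc(\gamma_0)$, which is a unit. So $\kappa$ factors through the abelian group $G_F/H'$. Since $\kappa(\varphi_\qq)=0$, the identity $\kappa(\sigma\varphi_\qq)=\kappa(\varphi_\qq\sigma)$ says that $t\kappa(\sigma)=0$.
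\end{proof}

\begin{thm}\label{thm:bound}
If $\PP=(f)$ is a height-one prime with $t\notin\PP$, then $v_\PP(c(\sigma))\ge\len X_\PP$ for all $\sigma\in G_F$.
\end{thm}

\begin{proof}
Let $Y\subset X$ be a submodule. Say that a finite set $Q$ of auxiliary primes of level $n$ \emph{belongs to $Y$} if $\eta(\varphi_\ell)\in Y+\mm^nX$ for all $\ell\in Q$. Let $J_n(Y)\subset\LL/\mm^n$ be the ideal generated by the values of $\kappa_Q$ for all such $Q$. We prove by induction on $m=\len(X/Y)_\PP$ that
\begin{equation}\label{claim}
\text{there is $s\in\LL\smallsetminus\PP$ such that }\ sJ_n(Y)\subset f^m(\LL/\mm^n)\ \text{ for all }n.
\end{equation}
For $Y=0$ and $Q=\emptyset$, this gives $s\,c(\sigma)\in\bigcap_n(f^m\LL+\mm^n)=f^m\LL$, which is the theorem.

There is nothing to prove if $m=0$. Otherwise let $f^k$ generate the annihilator of $(X/Y)_\PP$. This module maps onto $\LL_\PP/f^k$. Clearing denominators, we get a homomorphism $\lambda:X/Y\to\LL/f^k$ that is nonzero modulo $\PP$. By Lemma~\ref{lem:res}, it is nonzero modulo $\PP$ on $\eta(H)$.

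Now $\eta(H)$ is a closed $\Gamma$-stable subgroup of $X$, so it has finitely many generators $y_1,\dots,y_r$ over $\ZZ_p[[\Gamma]]$. At least one $\lambda(y_j)$ is nonzero modulo $\PP$. After adding that generator to the others where necessary, all of them are. Lift $\lambda(y_j)$ to $s_j\in\LL\smallsetminus\PP$, and put $Y_j=Y+\LL y_j$. The annihilator of $y_j$ in $(X/Y)_\PP$ is exactly $(f^k)$, so $\len(X/Y_j)_\PP=m-k$. None of these choices depends on $n$.

Fix $n$, a set $Q$ belonging to $Y$, and $\sigma\in H$ with $\eta(\sigma)=y_j$. By Lemma~\ref{lem:cheb}, there is an auxiliary prime $\ell\notin Q$ of level $n$ with
$$\kappa_Q(\varphi_\ell)=\kappa_Q(\sigma),\qquad\eta(\varphi_\ell)\equiv y_j\bmod\mm^nX.$$
Then $Q\cup\{\ell\}$ belongs to $Y_j$, so Lemma~\ref{lem:rec} applies to it with $J=J_n(Y_j)$. Apply $1\otimes\lambda:J\otimes_\LL X\to J/f^kJ$ to the resulting relation. The terms indexed by $Q$ vanish, because $\lambda(Y)=0$ and $\mm^nJ=0$. By Proposition~\ref{prop:koly}, the remaining term gives
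$$s_j\,\kappa_Q(\sigma)\in f^kJ_n(Y_j).$$

As $j$ varies, these elements $\sigma$ generate $H$ as a closed normal subgroup of $G_F$, since the subgroup they generate contains $H\cap\ker\eta$ and maps onto $\eta(H)$. Moreover $\kappa_Q|_H$ is a continuous equivariant homomorphism. So the values $\kappa_Q(\sigma)$ span $\LL\kappa_Q(H)$, and Lemma~\ref{lem:res} yields
$$t\,s_1\cdots s_r\,J_n(Y)\subset f^k\sum_{j=1}^rJ_n(Y_j).$$
The induction hypothesis for $Y_1,\dots,Y_r$ now gives \eqref{claim}.
\end{proof}

\begin{cor}\label{cor:bound}
For every $\PP$ of height one, $E_\PP$ is free and $\ind(\eps_\infty;E_\PP)\ge\len X_\PP$.
\end{cor}

\begin{proof}
By \eqref{avoid}, choose $\qq$ with $t\notin\PP=(f)$. Then $E_\PP=(\ker A)_\PP$ is free, with a basis of normalized cocycles $b_1,\dots,b_g\in\ker A$. A normalized cocycle with all values in $f\LL$ is $f$ times a normalized cocycle. So the $b_i$ are linearly independent as functions from $G_F$ to the residue field of $\PP$, and there are $\sigma_1,\dots,\sigma_g$ with $\det(b_i(\sigma_j))\notin\PP$. Use these $\sigma_2,\dots,\sigma_g$ to define $c$. By \eqref{c}, $\ind(\eps_\infty;E_\PP)=v_\PP(c(\sigma_1))$, and Theorem~\ref{thm:bound} applies.
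\end{proof}

\subsection{The class number formula}
Every faithful character $\xi$ of the cyclic group $\Delta$ takes values in $\OO$, cuts out $L$ and satisfies \eqref{HS}. So everything above applies to $\xi$ in place of $\chi$. We mark the corresponding objects with a superscript $\xi$.

\begin{prop}\label{prop:cnf}
We have $\sum_{\xi\ \mathrm{faithful}}\bigl(\ind(\eps_L^\xi;E_L^\xi)-\len X_L^\xi\bigr)=0$.
\end{prop}

\begin{proof}
Tensor all groups with $\ZZ_{(p)}$, and compute in $\RR^\times/\ZZ_{(p)}^\times$. For $d$ dividing $|\Delta|$, let $e_d\in\ZZ_{(p)}[\Delta]$ be the sum of the idempotents of the characters of order $d$. Let $h_d=|e_d\Cl(L)|/|e_d\mu(L)|$. Let $R_d$ be the determinant, on $e_d$-parts and in $\ZZ_{(p)}$-bases, of Dirichlet's map from $\oo_L^\times/\mu(L)$ to the divisors of degree zero supported on the archimedean places.

Since $p\nmid|\Delta|$, the class group, units and divisors of a subfield $L'\supset F$ are the $\Gal(L/L')$-invariants of those of $L$. Write $L^*(\xi,0)$ for the leading coefficient at $s=0$. The class number formula for $L'$ then says that
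$$\prod_{d\mid[L':F]}\ \prod_{\mathrm{ord}\,\xi=d}L^*(\xi,0)=\prod_{d\mid[L':F]}h_dR_d.$$
By induction on $d$, we get $\prod_{\mathrm{ord}\,\xi=d}L^*(\xi,0)=h_dR_d$ for every $d$.

Take $d=|\Delta|>1$. Over the principal ideal domain $e_d\ZZ_{(p)}[\Delta]\cong\ZZ_{(p)}[\zeta_d]$, the $e_d$-part of $\oo_L^\times/\mu(L)$ has a basis $u_1,\dots,u_g$, and that of the divisors has the basis $e_dw_1,\dots,e_dw_g$. So $R_d$ is the norm to $\RR$ of $e_d\Reg(u_1\wedge\dots\wedge u_g)$. By \eqref{HS} and the rationality of $\eps_{L,S}$, we can write $e_d\eps_{L,S}=\alpha\,u_1\wedge\dots\wedge u_g$ with $\alpha\in e_d\QQ[\Delta]$. Also by \eqref{HS}, the Euler factors at $s=0$ of the finite $v\in S$, multiplied over the faithful $\xi$, give an integer prime to $p$. Taking the norm of $e_d\Reg(\eps_{L,S})=e_d\theta$, we find $\mathrm{N}(\alpha)R_d=h_dR_d$. Hence
$$\sum_\xi v_\OO(\xi(\alpha))=v_\OO(h_d)=\sum_\xi\bigl(\len X_L^\xi-\len(E_L^\xi)_{\rm tors}\bigr),$$
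which is the assertion.
\end{proof}

\subsection{Iwasawa theory}\label{ss:iw}

\begin{thm}\label{thm:global}
For every $\PP$ of height one, $\ind(\eps_\infty;E_\PP)=\len X_\PP$.
\end{thm}

\begin{proof}
Fix any smoothing prime, and write $t\eps_\infty=z\delta$ as in Proposition~\ref{prop:limit}. By Lemma~\ref{lem:cramer},
$$v_\PP(z)=\ind(\eps_\infty;E_\PP)-\len X_\PP,\qquad v_\OO(z_L)=\ind(\eps_L;E_L)-\len X_L.$$
By Corollary~\ref{cor:bound}, $v_\PP(z)\geq0$ for every $\PP$. So $z\in\LL$, and in particular $v_\OO(z_L)\ge0$. The same holds for every faithful $\xi$. By Proposition~\ref{prop:cnf}, the nonnegative integers $v_\OO(z_L^\xi)$ sum to zero. Hence $z_L\in\OO^\times$, so $z\in\LL^\times$ and every $v_\PP(z)$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem A]
The modules $E$ and $U$ have rank $g$, and $X$ is torsion. By \eqref{cft}, $\XX$ is therefore torsion exactly when $E\otimes\Phi\to U\otimes\Phi$ is bijective. If this map is not bijective, then $\loc(\eps_\infty)=0$ and both ideals are zero.

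Suppose that it is bijective, and let $\PP$ have height one. By Corollaries~\ref{cor:U} and~\ref{cor:bound}, $E_\PP\to U_\PP$ is an injection of free modules of rank $g$. Then \eqref{index}, Theorem~\ref{thm:global} and \eqref{cft} give
$$\ind(\loc(\eps_\infty);U_\PP)=\len X_\PP+\len(U_\PP/E_\PP)=\len(\XX)_\PP.$$
So $\loc(\eps_\infty)$ lies in $\wedge^gU_\PP$, and the quotient has the same length as $(\XX)_\PP$. This proves the equality of characteristic ideals.

Finally, assume the $\Sigma$-Leopoldt conjecture, so that $E_L[1/p]\to U_L[1/p]$ is bijective. Since $A$ is surjective over $\LL_\aug$, its kernel there commutes with reduction, so $E_\aug\to E_L[1/p]$ is onto. By Corollary~\ref{cor:U} and Nakayama's lemma, $E_\aug\to U_\aug$ is onto. Hence $\XX$ is torsion and the two ideals are nonzero.
\end{proof}

\end{document}
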